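# Flux groups and the virtual Rokhlin property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lanier and Vlamis proved that the homeomorphism group of a surface has an open finite-index subgroup with a dense conjugacy class if and only if the surface is *spacious*. This is a condition on orbits of curves. We replace it by a condition on the genus and the end space, with no tameness hypothesis, and we compute the quotient by the subgroup. The quotients that occur are exactly the trivial group and the finite generalized dihedral groups. In particular, the index is unbounded. We also give obstructions in every dimension. They settle the problem for all closed manifolds that are not simply connected and for all closed smooth manifolds of odd dimension.

## 1. Introduction

A topological group is *Rokhlin* if it has a dense conjugacy class. It is *virtually Rokhlin* if it has an open finite-index Rokhlin subgroup. Such a subgroup is unique and normal [LV, Prop. 2.2]. Homeomorphism groups carry the compact-open topology. Surfaces are connected, second countable and without boundary.

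### Previous results

Glasner and Weiss [GW] proved that Homeo⁺(S²ᵈ) is Rokhlin. The orientable surfaces with Rokhlin mapping class group were classified in [LV1] and [H+], and [H+] also treats somewhere dense conjugacy classes. See [V] for homeomorphism groups, and [Ma] for a combinatorial criterion for general compact metric spaces.

The strongest result I know on the virtual property is due to Lanier and Vlamis. They call a surface M *weakly self-similar* if every proper compact subset can be moved off itself by a homeomorphism. Such a surface has one, two, or a perfect set of maximal ends. It is *uniquely self-similar* if it has exactly one. Let Γ(M) be the group of homeomorphisms that are the identity near the maximal ends. A weakly self-similar surface is *spacious* if each Homeo(M)-orbit of simple closed curves splits into finitely many Γ(M)-orbits.

> **Theorem** [LV, Thm. 1.4]. Homeo(M) is virtually Rokhlin if and only if M is spacious. In that case the closure of Γ(M) is an open finite-index Rokhlin subgroup.

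The authors ask for a characterization in terms of the genus and the end space. For surfaces with two maximal ends they state one only under a tameness hypothesis, upward stability [LV, Thm. 1.6], and they show that it fails without that hypothesis. They do not determine the index in general. In their examples it is 1, 2 or 4.

### New results

Let E be the end space of M, *marked* by its closed subsets of non-planar ends and of non-orientable ends. Homeomorphisms between subsets of end spaces are required to preserve the marking.

**Definition.** M is *doubly pointed* if it has two distinct ends μ₋, μ₊ with the following properties.

- **(D1)** Every self-homeomorphism of E preserves {μ₋, μ₊}. All clopen subsets of E containing exactly one of μ₋, μ₊ are homeomorphic.
- **(D2)** If M is non-planar, so are μ₋ and μ₊. If M is non-orientable, so are μ₋ and μ₊.

Every weakly self-similar surface with two maximal ends is doubly pointed (Section 2).

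Put E° = E ∖ {μ₋, μ₊}. Let K_E be the abelian group with one generator [U] for each compact open U ⊂ E°, and with relations

$$[U]=[V]\ \text{ if } U\cong V,\qquad [U\sqcup V]=[U]+[V].$$

Define C(M) to be

- ℤ, if M is non-planar and every end in E° is planar;
- ℤ/2, if M is non-orientable and E° contains a non-planar end but no non-orientable end;
- 0, otherwise.

The **flux group** of M is the countable abelian group

$$K(M)=C(M)\oplus K_E .$$

For example, it is 0 for the open annulus and ℤ for the ladder surface.

For doubly pointed M, let Γ be the group of homeomorphisms that are the identity near μ₋ and μ₊, and let R be its closure. For an abelian group A, write Dih(A) = A ⋊ {±1}, where −1 acts by negation.

**Theorem A.** *The homeomorphism group of a surface M is virtually Rokhlin if and only if M is the sphere, or is uniquely self-similar, or is doubly pointed with K(M) finite. Moreover, the following hold for every doubly pointed M.*

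1. *R is an open normal subgroup, and*
$$\operatorname{Homeo}(M)/R\cong\begin{cases}\operatorname{Dih}(K(M))\times\mathbb Z/2 & \text{if } M \text{ is orientable},\\ \operatorname{Dih}(K(M)) & \text{otherwise.}\end{cases}$$
2. *The Γ-orbits of simple closed curves separating μ₋ from μ₊ are in bijection with K(M).*
3. *If K(M) is finite, then R is Rokhlin. In fact, the diagonal conjugation action of R on R^ℕ has a dense orbit.*
4. *The mapping class group of M is virtually Rokhlin if and only if K(M) is finite.*

**Theorem B.** *For every countable abelian group A there is a doubly pointed surface M such that K(M) ≅ A and R is Rokhlin. One can take M to be planar, or non-orientable, or orientable with countably many ends.*

**Corollary.** *A finite group is the quotient of a surface homeomorphism group by its open finite-index Rokhlin subgroup if and only if it is trivial or isomorphic to Dih(A) for a finite abelian group A. The possible indices are exactly 1 and the positive even integers.*

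**Theorem C.** *Let M be a compact connected manifold of positive dimension, possibly with boundary. Suppose that some open subgroup of Homeo(M) is Rokhlin.*

1. *M and all components of ∂M are simply connected.*
2. *If M is closed and smoothable, then χ(M) ≠ 0. Likewise, every smoothable component of ∂M has nonzero Euler characteristic.*

In particular, no closed smooth manifold of odd dimension has a virtually Rokhlin homeomorphism group. Among closed manifolds of dimension 1, 2 or 3, only S² does. I do not know whether the converse of Theorem C holds, even for ℂP².

We use [LV] to reduce Theorem A to the doubly pointed case. Our treatment of that case is independent of theirs and needs no pseudo-Anosov maps. The flux homomorphism below is a universal version of the integer-valued counting homomorphisms of [APV] and [MR1].

## 2. Background

We use the Kerékjártó–Richards classification [Ri] and its standard consequences.

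**(S1) Classification.** A surface is determined by its marked end space together with the following data.

- If all ends are planar: its orientability and its finite genus.
- If some end is non-planar but none is non-orientable: whether it is orientable and, if it is not, the parity of the number of crosscaps in all sufficiently large compact subsurfaces.
- If some end is non-orientable: nothing further.

Every self-homeomorphism of the marked end space is induced by a homeomorphism of the surface. Every compact metrizable zero-dimensional space with two nested closed subsets is a marked end space. If the smaller subset is empty, the surface can be taken orientable. If both are empty, it can be taken planar.

**(S2) Exhaustions.** Every surface is exhausted by compact connected subsurfaces whose boundary curves are all separating. Every partition of the end space into two clopen sets is induced by a separating simple closed curve.

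**(S3) Change of coordinates.** Let S and S′ be connected bordered surfaces with compact boundary that become homeomorphic when their boundary circles are capped with discs. If S is non-orientable, every homeomorphism ∂S → ∂S′ extends to a homeomorphism S → S′. If S is orientable, it extends provided that it respects the boundary orientations for some orientations of S and S′.

We also use the following results.

**(LV-a)** If Homeo(M) is virtually Rokhlin, then M is the sphere, or is uniquely self-similar, or is weakly self-similar with exactly two maximal ends. In the first two cases, Homeo⁺(M) is Rokhlin if M is orientable, and Homeo(M) is Rokhlin otherwise [LV, Thms. 1.4, 1.8, 3.1, Prop. 2.3, Lemma 3.2].

**(LV-b)** If M is weakly self-similar with exactly two maximal ends, there is a surface N with the following property. Both sides of every simple closed curve separating the two maximal ends are homeomorphic to N minus an open disc [LV, Prop. 2.4].

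A surface as in (LV-b) is doubly pointed. Indeed, its pair of maximal ends is invariant under Homeo(M), so (D1) follows from (S1), (S2) and (LV-b). If M = N#N is non-planar or non-orientable, then so is N. Hence so is every neighbourhood of either maximal end, which gives (D2).

Finally, **a Rokhlin group has no proper open normal subgroup**. A dense conjugacy class meets such a subgroup and therefore lies in it, and open subgroups are closed.

## 3. The flux homomorphism

In this section M is doubly pointed and G = Homeo(M). For f ∈ G, put s(f) = 1 if f fixes μ₋ and μ₊, and s(f) = −1 if it exchanges them. Let O = {±1} if M is orientable and O = {1} otherwise. Let o: G → O record whether orientation is preserved. Both s and o are continuous homomorphisms.

A *cut* is a simple closed curve a separating μ₋ from μ₊. Its closed sides are denoted H₋(a) and H₊(a). Write a < b if b lies in the interior of H₊(a), or equivalently if a lies in the interior of H₋(b). In that case

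$$[a,b]=H_+(a)\cap H_-(b)$$

is a *tube*. Its *type* is the homeomorphism type of the surface obtained by capping a and b with discs. Let 𝒯 be the set of types of tubes.

By (S2), every compact subset of M lies in the interior of a tube, and the sides of cuts form neighbourhood bases of μ₋ and μ₊. Thus Γ consists of the homeomorphisms supported in tubes.

**Lemma 1.** *Given cuts a, b, there is f ∈ G with f(a) = b and with any prescribed values of s(f) ∈ {±1} and o(f) ∈ O.*

*Proof.* By (D1), (D2) and (S1), all capped sides of cuts are homeomorphic. Fix a homeomorphism a → b. Each side has just one boundary circle. So by (S3) this map extends to a homeomorphism from either side of a to either side of b.

Gluing two such extensions gives f ∈ G. Since f preserves {μ₋, μ₊}, the way the sides are matched determines s(f). If M is orientable, composing the initial map with a reflection of b changes o(f). ∎

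In particular, each end in E° can be moved out of any given tube, so it has infinite orbit. Hence the pair {μ₋, μ₊} is unique and K(M) is well defined.

**Lemma 2.**

1. *For each cut c and each T ∈ 𝒯, there are cuts c′ < c < c″ such that [c′,c] and [c,c″] have type T.*
2. *𝒯 is closed under connected sums and under taking connected summands.*
3. *Up to homeomorphism, the end spaces of members of 𝒯 are exactly the compact open subsets of E°.*

*Proof.* (1) Use Lemma 1, with s = 1, to move either boundary curve of a tube of type T onto c.

(2) If a < b < c, the type of [a,c] is the connected sum of the types of [a,b] and [b,c]. Together with (1), this gives closure under sums.

Now suppose that [a,c] has type T#T′. By (S3), it is the union of T minus two discs and T′ minus two discs, glued along a curve b, with a in the first piece and c in the second. Then b is a cut and [a,b] has type T.

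(3) The end space of a tube is a compact open subset of E°. Conversely, a compact open U ⊂ E° lies in the end space of some tube. By (S2), the type of that tube has a summand with end space U. Apply (2). ∎

By Lemma 2, the homeomorphism types of compact open subsets of E° form a monoid under disjoint union, and K_E is its Grothendieck group. Thus [U] = [V] if and only if U ⊔ W ≅ V ⊔ W for some W in this monoid.

Define γ: 𝒯 → C(M) as follows.

- If C(M) = ℤ and M is orientable, γ(T) is the genus of T.
- If C(M) = ℤ and M is non-orientable, γ(T) is the Euler genus of T, in which a handle counts 2 and a crosscap counts 1.
- If C(M) = ℤ/2, γ(T) is the parity of the number of crosscaps. Orientable surfaces count as even.
- Otherwise γ = 0.

Put κ(T) = (γ(T), [Ends(T)]) ∈ K(M). This is additive under connected sum. We write κ[a,b] for its value on the type of a tube [a,b].

**Lemma 3.** *The monoid κ(𝒯) generates the group K(M). If κ(T) = κ(T′), then T#S ≅ T′#S for some S ∈ 𝒯, and S can be taken non-orientable if M is non-orientable.*

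*Proof.* If C(M) ≠ 0, then by Lemma 2(2), 𝒯 contains the torus when M is orientable and the projective plane when it is not. This surface is sent to (1,0). Generation now follows from Lemma 2(3).

Suppose that κ(T) = κ(T′). Then there is S ∈ 𝒯 such that T#S and T′#S have homeomorphic end spaces. By adding summands to S, we arrange that:

- S is non-orientable if M is;
- S has a non-planar end if E° does;
- S has a non-orientable end if E° does.

Now T#S and T′#S are both orientable or both non-orientable. Whenever (S1) requires a finite genus or a parity, either M is planar or that invariant is recorded by γ. Hence the two surfaces are homeomorphic. ∎

For cuts a, b, choose a cut z with z < a and z < b, and define

$$\delta(a,b)=\kappa[z,b]-\kappa[z,a].$$

Any two choices of z have a common lower bound, so δ(a,b) is independent of z by additivity. If w > a and w > b, subtracting both terms from κ[z,w] gives δ(a,b) = κ[a,w] − κ[b,w]. These two formulas imply

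$$\delta(a,b)+\delta(b,c)=\delta(a,c),\qquad \delta(fa,fb)=s(f)\,\delta(a,b).\tag{1}$$

Fix a cut c and put Φ(f) = δ(c, fc). By (1),

$$\Phi(fg)=\Phi(f)+s(f)\Phi(g).$$

Also by (1), if s(f) = 1 then Φ(f) = δ(a, fa) for every cut a. We obtain a homomorphism

$$\Psi=(\Phi,s,o):G\longrightarrow \operatorname{Dih}(K(M))\times O .$$

**Proposition 4.** *Ψ is surjective, and its kernel is open and equals R. On any given tube, each element of R agrees with an element of Γ.*

*Proof. Surjectivity.* By Lemma 3, each element of K(M) has the form κ(T) − κ(T′). Choose z < c with [z,c] of type T′, and b > z with [z,b] of type T. Then δ(c,b) = κ(T) − κ(T′). Apply Lemma 1 to c and b.

*Openness.* Let [z,w] be an annular neighbourhood of c. Suppose that f(c) lies in its interior, which is an open condition on f. Since f(c) is a cut, it does not bound a disc. So [z,fc] is an annulus and Φ(f) = 0. As s and o are continuous, ker Ψ is open, and hence also closed.

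*The kernel.* An element of Γ fixes a cut and has s = o = 1. Therefore R ⊂ ker Ψ.

Conversely, let f ∈ ker Ψ and let [a,b] be a tube. Choose z below both a and fa. Since δ(a,fa) = 0, we have κ[z,a] = κ[z,fa]. Take S as in Lemma 3 for the types of these two tubes, and choose z′ < z with [z′,z] of type S. Then [z′,a] and [z′,fa] have the same type.

By (S3), there is a homeomorphism [z′,a] → [z′,fa] that is the identity on z′ and equals f on a. The hypothesis of (S3) holds in both cases. If M is non-orientable, these tubes are non-orientable. If M is orientable, the boundary map respects the orientations induced from M, because s(f) = o(f) = 1.

In the same way, we find a cut w′ and a homeomorphism [b,w′] → [fb,w′] that equals f on b and is the identity on w′. Glue these two maps to the restriction of f to [a,b], and extend by the identity outside [z′,w′]. The result lies in Γ and agrees with f on [a,b]. Every compact set lies in a tube, so f ∈ R. ∎

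The next proof uses the displacement argument of [GW, LV1].

**Proposition 5.** *If κ(𝒯) = K(M), then the diagonal conjugation action of R on R^ℕ has a dense orbit. In particular, R is Rokhlin.*

*Proof.* We first show that R displaces every tube [a,b]. By the hypothesis and Lemma 2(1), there is a′ > b with κ[b,a′] = −κ[a,b]. Thus δ(a,a′) = 0. Choose σ with σ(a) = a′ and s(σ) = o(σ) = 1. Then σ ∈ R by Proposition 4. The image σ([a,b]) lies in H₊(a′), so it is disjoint from [a,b].

Let U and V be nonempty basic open subsets of R^ℕ. Membership in them depends only on the restrictions of the first n coordinates to some compact set. Since Γ is dense in R, there are tuples (f₁,…,fₙ) and (g₁,…,gₙ) in Γⁿ satisfying the conditions for U and V respectively.

Choose a tube Σ containing that compact set and the supports of all fᵢ and gᵢ. Choose σ ∈ R displacing Σ, and put

$$h_i=f_i\,\sigma g_i\sigma^{-1}.$$

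On Σ we have hᵢ = fᵢ and σ⁻¹hᵢσ = gᵢ. Therefore U meets σVσ⁻¹. So the action on the Polish space R^ℕ is topologically transitive, and Baire's theorem gives a dense orbit. ∎

**Proof of Theorem A.** Part (1) is Proposition 4.

For (2), the map a ↦ δ(c,a) is constant on Γ-orbits, and it is onto K(M) by the surjectivity argument above. If δ(a,b) = 0, Lemma 1 gives an element of R taking a to b. By Proposition 4, some element of Γ does the same.

For (3), a generating submonoid of a finite group is the whole group. So Proposition 5 applies.

Thus G is virtually Rokhlin when K(M) is finite. Conversely, let H be an open finite-index Rokhlin subgroup of G. Then H ∩ R is open and normal in H, so H ⊂ R. By (1), K(M) is finite.

For (4), the mapping class group is the quotient of ker o by its identity component, which lies in the open subgroup R. The image of R is therefore an open normal subgroup with quotient Dih(K(M)). This image is Rokhlin when R is. The argument of the previous paragraph now applies.

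The first sentence of the theorem follows from the doubly pointed case, (LV-a), and the observation after (LV-b). ∎

**Example.** Let E be a Cantor set with all ends non-planar and exactly two ends non-orientable. The corresponding surface M is doubly pointed. Every compact open U ⊂ E° satisfies U ≅ U ⊔ U, so K_E = 0 and K(M) = ℤ/2. Hence Homeo(M) is virtually Rokhlin.

This surface is upwardly stable, and only its maximal ends are non-orientable. Case (iii) of [LV, Thm. 1.6], as stated in the arXiv version, would declare it non-spacious. That case therefore needs amending: when tubes have infinite genus, crosscaps can only be counted modulo 2. We do not use that theorem.

## 4. Every countable abelian group is a flux group

In this section a *Stone space* is a compact metrizable zero-dimensional space. We write Y⁺ for the one-point compactification of Y. Fix a countable abelian group A.

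We will construct a countable family of Stone spaces that is closed under finite disjoint unions and clopen subspaces, and whose Grothendieck group is A.

Ketonen [K] proved that every countable commutative semigroup embeds in the semigroup of Stone spaces under disjoint union. That statement does not suffice here, since we must also control all clopen subspaces, so we give a direct construction. The idea of counting points of infinitely many incomparable types appears in [MR2]. We use two independent counts, either of which computes the same A-valued invariant.

### Special points

For j ≥ 1, form Z_j by identifying the top point of the ordinal space ω^j + 1 with a point of a Cantor set. Call the resulting point z_j. Every clopen neighbourhood of z_j is homeomorphic to Z_j by a map fixing z_j.

A point of a Stone space is a *j-point* if it has a clopen neighbourhood homeomorphic to Z_j by a map sending the point to z_j. It is *special* if it is a j-point for some j. These are local properties.

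The number j is determined by the point: it is the Cantor–Bendixson rank of the point in the closure of the set of isolated points. The only special point of Z_j is z_j, since every other point has a neighbourhood that is countable or a Cantor set. Consequently, **an accumulation point of special points is not special**.

Let ℕ = {0,1,2,…}. For i ∈ {1,2} and k ∈ ℕ, put

$$\nu_i(X)(k)=\text{the number of }(2k+i)\text{-points of }X .$$

Call X *i-finite* if ν_i(X)(k) is finite for every k. In that case ν_i(X) ∈ ℤ^ℕ.

### An A-valued invariant

Let H₀ ⊂ ℤ^ℕ be the subgroup of sequences α such that each positive integer divides α(k) for all but finitely many k. It contains all finitely supported sequences, and all sequences with k! dividing α(k) for every k.

Partition ℕ into infinite sets indexed by the elements a ∈ A, and let e_a be their indicator functions. A nontrivial integer combination of the e_a equals a nonzero constant on an infinite set, so it does not lie in H₀. We can therefore define a subgroup of ℤ^ℕ and a homomorphism by

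$$H=H_0\oplus\bigoplus_{a\in A}\mathbb Z e_a,\qquad \rho:H\to A,\qquad \rho(H_0)=0,\quad \rho(e_a)=a .$$

Call a Stone space X *admissible* if it satisfies the following conditions.

- **(A1)** There is a clopen partition X = X₁ ⊔ X₂ such that each X_i is i-finite.
- **(A2)** For i = 1, 2, every i-finite clopen Y ⊂ X has ν_i(Y) ∈ H.
- **(A3)** If a clopen Y ⊂ X is both 1-finite and 2-finite, then ρν₁(Y) = ρν₂(Y).

Each Z_j is admissible. Clopen subspaces and finite disjoint unions of admissible spaces are admissible.

For admissible X, define

$$m(X)=\rho\nu_1(X_1)+\rho\nu_2(X_2)\in A .$$

This does not depend on the partition. Indeed, if X₁′ ⊔ X₂′ is another one, then X₁ ∩ X₂′ and X₂ ∩ X₁′ are both 1-finite and 2-finite, so (A3) applies to them. Hence m is a homeomorphism invariant and is additive under disjoint union. If X is i-finite, then m(X) = ρν_i(X).

For admissible X and X′, write X ∼ X′ if X ⊔ P ≅ X′ ⊔ P for some admissible P. This is an equivalence relation compatible with disjoint union.

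**Lemma 6.** *Suppose that X and X′ are admissible and i-finite, and that ν_i(X) = ν_i(X′). Then X ∼ X′.*

*Proof.* Let α = ν_i(X), and let W_k be the disjoint union of α(k) copies of Z_{2k+i}.

Put X⁽⁰⁾ = X. Obtain X⁽ᵏ⁺¹⁾ from X⁽ᵏ⁾ by removing disjoint clopen neighbourhoods of its (2k+i)-points, each homeomorphic to Z_{2k+i}. This removes no other special point. Do the same for X′. Then

$$X^{(k)}\cong X^{(k+1)}\sqcup W_k,\qquad X'^{(k)}\cong X'^{(k+1)}\sqcup W_k .\tag{2}$$

For each l, the space $\bigsqcup_{k\ge1}(X^{(k)}\sqcup X'^{(k)})$ has exactly 2lα(l) points that are (2l+i)-points. Let B be a disjoint union consisting of:

- for each l, finitely many copies of Z_{2l+i}, chosen to bring this count up to a multiple of l!;
- countably infinitely many copies of Z_{3−i}.

Put

$$\Omega=B\sqcup\bigsqcup_{k\ge1}\bigl(X^{(k)}\sqcup X'^{(k)}\bigr),\qquad P=\Omega^+ .$$

We check that P is admissible. The point ∞ is an accumulation point of special points, so it is not special. Thus P is i-finite and ν_i(P) ∈ H₀. This gives (A1).

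Let Y ⊂ P be clopen. If ∞ ∉ Y, then Y is a clopen subset of a finite union of admissible summands of Ω. So the conditions in (A2) and (A3) hold for Y.

If ∞ ∈ Y, then Y contains infinitely many copies of Z_{3−i}, so it is not (3−i)-finite. The only condition to check is then ν_i(Y) ∈ H. This holds because ν_i(Y) = ν_i(P) − ν_i(P ∖ Y). Hence P is admissible.

Finally, applying (2) for all k ≥ 0 gives

$$X\sqcup\Omega\ \cong\ \Omega\sqcup\bigsqcup_{k\ge0}W_k\ \cong\ X'\sqcup\Omega .$$

Taking one-point compactifications yields X ⊔ P ≅ X′ ⊔ P. ∎

**Lemma 7.** *The invariant m takes every value in A. For admissible X and X′, we have m(X) = m(X′) if and only if X ∼ X′.*

*Proof.* Let α, β ∈ H be nonnegative sequences with ρ(α) = ρ(β). Take the disjoint union, over all k, of α(k) copies of Z_{2k+1} and β(k) copies of Z_{2k+2}. Let L(α,β) be this space if it is compact, and its one-point compactification otherwise.

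For any clopen subset of L(α,β), the pair (ν₁,ν₂) differs from either (0,0) or (α,β) by finitely supported sequences. Hence L(α,β) is admissible, with m = ρ(α). In particular, L_a := L(e_a,e_a) has m(L_a) = a.

Let X be admissible and 1-finite, with ν₁(X) = α and m(X) = a. Lemma 6, applied first with i = 1 and then with i = 2, gives

$$X\sim L(\alpha,e_a)\sim L(e_a,e_a)=L_a .$$

By symmetry, X ∼ L_{m(X)} also holds when X is 2-finite.

Now let X be any admissible space, with X = X₁ ⊔ X₂ as in (A1). Then

$$X\sim L_{m(X_1)}\sqcup L_{m(X_2)}\sim L_{m(X)},$$

where the last step uses that the middle space is 1-finite. So m(X) = m(X′) implies X ∼ X′. The converse follows from the additivity of m. ∎

**Proof of Theorem B.** Start with Z₁, Z₂ and all the spaces L_a. Repeatedly add:

- all clopen subspaces of spaces already chosen;
- all finite disjoint unions of spaces already chosen;
- for each pair X, X′ already chosen with m(X) = m(X′), one admissible P with X ⊔ P ≅ X′ ⊔ P.

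The last step is possible by Lemma 7. A Stone space has only countably many clopen subsets. So after countably many rounds we obtain a countable family 𝒞 of homeomorphism types of admissible spaces that is closed under these operations. By construction, m induces an isomorphism from the Grothendieck group of 𝒞 to A, and m(𝒞) = A.

Put

$$D=\Bigl(\bigsqcup_{X\in\mathcal C}X\times\mathbb N\Bigr)^{+},\qquad E=D\sqcup D,$$

and let μ₋ and μ₊ be the two points at infinity.

By (A1), each point of E° has a clopen neighbourhood that is 1-finite or 2-finite. Neither μ₋ nor μ₊ has one, because Z₁, Z₂ ∈ 𝒞. So every self-homeomorphism of E preserves {μ₋, μ₊}.

A clopen set containing exactly one of these two points is the one-point compactification of a countable disjoint union of members of 𝒞, in which every member occurs infinitely often. It is therefore homeomorphic to D. This proves (D1).

The compact open subsets of E° represent exactly the members of 𝒞. Hence K_E ≅ A.

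Let M be either the planar surface with end space E, or the surface with end space E all of whose ends are non-orientable. In both cases (D2) holds and C(M) = 0, so K(M) ≅ A. Lemma 2(3) and the equality m(𝒞) = A give κ(𝒯) = K(M). Thus R is Rokhlin by Proposition 5.

To obtain countably many ends, run the same construction with marked spaces. Replace Z_j by ω^j + 1, with only its top point z_j marked non-planar. Mark every added point at infinity non-planar.

The construction used only three properties of the spaces Z_j:

- every clopen neighbourhood of z_j is homeomorphic to Z_j by a map fixing z_j;
- z_j is the only special point of Z_j;
- a j-point determines j.

All three still hold, and every space constructed is now countable. The orientable surface with the resulting marked end space is doubly pointed. It has C(M) = 0, because E° contains non-planar ends. The same conclusions follow. ∎

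**Proof of the Corollary.** By (LV-a), the sphere and the uniquely self-similar surfaces give either ℤ/2 = Dih(0) or the trivial group. The trivial group occurs for the surface with a single end that is non-orientable.

By Theorem A, every other quotient is Dih(K) or Dih(K) × ℤ/2 ≅ Dih(K ⊕ ℤ/2), with K finite abelian. The non-orientable surfaces of Theorem B realize every Dih(A). ∎

**Remark.** For upwardly stable surfaces with two maximal ends, [LV, Cor. 1.7] characterizes spaciousness by the absence of nontrivial homomorphisms from ker s to ℤ. This does not extend to all surfaces.

Take the planar surface of Theorem B with A = ℚ. Every homomorphism from the Polish Rokhlin group R to ℤ is trivial [LV, Prop. 1.10]. So every homomorphism ker s → ℤ factors through ℚ × ℤ/2 and is trivial. Nevertheless, Homeo(M) is not virtually Rokhlin.

## 5. Compact manifolds of any dimension

The obstruction from the fundamental group uses the classical notion of Nielsen classes of fixed points.

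**Proposition 8.** *Let M be a compact connected manifold of dimension n ≥ 1. Let H ≤ Homeo(M) be a Rokhlin subgroup containing every homeomorphism isotopic to the identity. Then M is simply connected. If M is closed and smoothable, then χ(M) ≠ 0.*

*Proof.* Assuming that a conclusion fails, we find two open subsets of Homeo(M), both meeting H, such that no element of one is conjugate to an element of the other. This is impossible if H has a dense conjugacy class.

*The Euler characteristic.* Suppose that M is closed and smooth, with χ(M) = 0. Then M has a nowhere vanishing vector field, and its time-t map has no fixed point for small t > 0. Having no fixed point is an open condition.

For a small closed ball B, the condition h(B) ⊂ int B is also open, and it is satisfied by an element of H. By Brouwer's theorem it forces a fixed point. These two conditions give the required open sets.

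This also excludes the circle. The interval is simply connected, so we may now assume that n ≥ 2.

*The fundamental group.* Suppose that π₁(M) ≠ 1, and let $p:\widetilde M\to M$ be the universal cover. Say that h has *property (N)* if some lift of h fixes every point of p⁻¹(Fix h). This property is invariant under conjugation.

Embed M in a Euclidean space, and let r be a retraction onto M from a neighbourhood of M. Any two sufficiently close maps f, h: M → M are joined by the *short homotopy*

$$(x,t)\mapsto r\bigl((1-t)f(x)+t\,h(x)\bigr).$$

When f is the identity, this homotopy is stationary on Fix h. Lifting it, starting from the identity of $\widetilde M$, shows that every h close to the identity has property (N).

It remains to find an open set that meets H and on which (N) fails. Choose disjoint small closed coordinate balls B₁, B₂ in the interior of M, with centres x₁, x₂. Since n ≥ 2, there is a homotopically nontrivial loop based at x₂ in int M ∖ {x₁}.

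Push x₂ around this loop by an isotopy fixing x₁. Precompose with an isotopy that fixes x₁ and x₂ and contracts each Bᵢ sufficiently far towards xᵢ. We obtain f ∈ H with f(xᵢ) = xᵢ and f(Bᵢ) ⊂ int Bᵢ.

Choose a component $\widetilde B_i$ of p⁻¹(Bᵢ) for each i. Lifting the isotopy gives a lift $\tilde f$ with

$$\tilde f(\widetilde B_1)\subset\widetilde B_1,\qquad \tilde f(\widetilde B_2)\subset\widetilde B_2',$$

where $\widetilde B_2'$ is a component of p⁻¹(B₂) different from $\widetilde B_2$.

If h is close enough to f, the short homotopy from f to h maps each Bᵢ into int Bᵢ at all times. So h has a lift $\tilde h$ satisfying the same two inclusions. By Brouwer's theorem, h has fixed points y₁ ∈ B₁ and y₂ ∈ B₂.

The lift $\tilde h$ fixes the point of $\widetilde B_1$ above y₁, and it is the only lift of h that does so. But it moves the point of $\widetilde B_2$ above y₂. Hence h does not have property (N). ∎

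**Proof of Theorem C.** An open subgroup H contains the path component of the identity. So if H is Rokhlin, Proposition 8 applies to M.

The kernel of the action of H on the finite set of components of ∂M is open and normal in H. Hence H preserves each component N of ∂M. The image of H under restriction to N is again Rokhlin. It contains every homeomorphism of N isotopic to the identity, because isotopies of N extend over a collar.

If N has positive dimension, apply Proposition 8 to N. If N is a point, there is nothing to prove. ∎
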